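# Standard λ-lattices, bimodule categories, and higher relative commutants of correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the equivalence between standard Markov lattices and bimodule categories to lattices of arbitrary unital C\*-algebras or von Neumann algebras, over standard λ-lattices which need not be connected or tracial. We then prove a reconstruction theorem: the standard Markov lattices of von Neumann algebras are exactly the lattices of higher relative commutants of correspondences. One inclusion for each λ-lattice suffices to realize all its modules and bimodules. For a λ-lattice in Popa's sense it is a II₁ subfactor, even when the module has no trace. The tracial Markov lattices over such λ-lattices are exactly those which come from inclusions of II₁ factors.

## Introduction

The standard invariant of a finite index subfactor [Jo83] is its lattice of higher relative commutants. Popa [Po95] axiomatized it as a standard λ-lattice and proved that every such lattice comes from a subfactor. Following a suggestion in [CHPS18, Rem. 3.34], Chen introduced modules and bimodules over standard λ-lattices and proved the following, together with its one-sided version.

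**Theorem** ([Ch24]). *Finite dimensional Markov lattices with $M_{0,0}=\mathbb C$ which are standard bimodules over two standard λ-lattices correspond bijectively to indecomposable semisimple C\* bimodule categories with a simple base object.*

In this article we remove the finiteness and connectedness hypotheses, and we prove the analogue of Popa's reconstruction theorem for Markov lattices.

Our lattices consist of arbitrary unital C\*-algebras. A standard λ-lattice with $A_{i,i}=\mathbb C$ and a trace is called a **Popa lattice**. We treat the two sides of a bimodule symmetrically, as commuting right actions, and speak of **standard $(A,B)$-modules** (Definition 2.3.1). A left action is a right action of the reversed tensor category, so the $A$–$B$ bimodules of [Ch24] are $(A^{\rm op},B)$-modules. One-sided modules are the case $B_{i,j}=\mathbb C$.

**Theorem A.** *(1) Standard λ-lattices $A$ of modulus $d$ correspond bijectively, up to equivalence, to Cauchy complete C\* tensor categories with $1=1^+\oplus1^-$, a generator $X=1^+\otimes X\otimes 1^-$, and a solution of the conjugate equations for $X$ with both loops equal to $d$.*

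*(2) For any standard λ-lattices $A,B$, with tensor categories $\mathcal A,\mathcal B$, there is an equivalence of categories*

$$\left\{\begin{array}{c}\text{Markov lattices as}\\ \text{standard }(A,B)\text{-modules}\end{array}\right\}\ \simeq\ \left\{\begin{array}{c}\text{Cauchy complete C*-categories with commuting}\\ \text{actions of }\mathcal A,\mathcal B\text{ and a generator }Z=Z\lhd1^+_{\mathcal A}\lhd1^+_{\mathcal B}\end{array}\right\}.$$

*Von Neumann algebras correspond to W\*-categories, and traces to pivotal traces.*

In the next two theorems all algebras are von Neumann algebras with separable preduals; see Remark 4.2.2 for the general case. A Jones tunnel $P_0\supset P_{-1}\supset\cdots$ has standard invariant $A$ if $P_{-j}'\cap P_{-i}=A_{i,j}$. For two tunnels $P,Q$, a **correspondence** is a separable Hilbert space $H$ with commuting normal unital representations of $P_0$ and $Q_0$. Its higher relative commutants are

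$$M_{i,j}(H)=(P_{-i}\cup Q_{-j})'\cap B(H).$$

**Theorem B.** *To every standard λ-lattice $A$ one can assign a tunnel $P^A$ with standard invariant $A$ such that, for all $A$ and $B$ and up to isomorphism,*

$$\{\text{standard }(A,B)\text{-modules}\}\ =\ \{M(H):H\text{ a correspondence of }P^A_0\text{ and }P^B_0\}.$$

*If $A$ is a Popa lattice, then $P^A$ consists of II₁ factors with their trace-preserving expectations.*

**Theorem C.** *Let $A,B$ be Popa lattices and $P=P^A$. The tracial standard $(A,B)$-modules are exactly the lattices $(P_{-i}'\cap N_j)_{i,j\ge0}$, where $(N_j)$ is the Jones tower of a II₁ subfactor with standard invariant $B$, and $P_0\subset N_0$.*

The closest earlier reconstruction theorem is due to C. Jones and Penneys [JP19]. They realize a module category with a simple generator, over one tensor category, by a discrete extension of a II₁ factor. That extension depends on the module and may be of type III. Non-connected module categories are described by algebra objects in [JP17, She26] and by discrete C\*-inclusions in [HH25]. Popa's W\*-representations of subfactors [Po21] are also related. The new features of Theorem B are that two actions are prescribed together, and that both algebras are fixed before the module is chosen.

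The proof of Theorem A builds on the category of a Markov tower from [CHPS18] and on Chen's use of the 2-shift [Bi97]. The tunnel $P^A$ is a variant of the operator-valued semicircular constructions in [Sh99, PS03, GJS10, BHP12, GY19]. The main step is in §4. There we couple two semicircular systems by the isometric dilation of a contraction, in the manner of Sz.-Nagy. The systems commute, and the contraction can be read off from their mixed second moments.

**Examples.** Every Markov lattice is a standard module over the two Temperley–Lieb–Jones lattices generated by its Jones projections. Hence *every* Markov lattice of von Neumann algebras with separable preduals equals $M(H)$ for a correspondence between two II₁ factors which depend only on the moduli. In particular, the Markov towers and lattices attached in [Ch24] to fair and balanced graphs [DY15] and to biunitary connections all come from irreducible II₁ correspondences, whether or not they have a trace.

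Tensoring a module with a von Neumann algebra gives another module. This shows that the tunnels in Theorem B cannot be arbitrary, since $M_{0,0}(H)$ is injective when $P_0$ and $Q_0$ are hyperfinite. It also shows that $N_0\supset M_{0,0}$ must vary in Theorem C, since there is no separable universal II₁ factor [Oz04]. We do not determine which other tunnels satisfy Theorem B.

## 1. Markov towers, Markov lattices and planar categories

Inclusions and homomorphisms are unital, and $\mathbb N=\{0,1,\dots\}$. In the W\*-case all maps and functors are normal. The constructions of §§1–2 preserve normality, so we treat both cases together.

### 1.1 Markov towers and their properties

**Definition 1.1.1.** A **Markov tower** of modulus $d$ is a sequence of unital C\*-algebras $M_0\subset M_1\subset\cdots$, with conditional expectations $E_n:M_n\to M_{n-1}$ and projections $e_n\in M_{n+1}$ for $n\ge1$, such that

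- (M1) $e_ne_{n\pm1}e_n=d^{-2}e_n$;
- (M2) $e_nxe_n=E_n(x)e_n$ for $x\in M_n$;
- (M3) $E_{n+1}(e_n)=d^{-2}$.

The other axioms of [Ch24], including pull down, follow from these.

**Lemma 1.1.2.**

1. $e_n$ commutes with $M_{n-1}$.
2. Left and right multiplication by $e_n$ are injective on $M_n$, and $E_n$ is faithful.
3. (Pull down) $M_{n+1}e_n=M_ne_n$.
4. $x\mapsto xe_n$ is a $*$-isomorphism $M_{n-1}\to e_nM_{n+1}e_n$.

*Proof.* For (1), apply (M2) to $x$ and $x^*$. For (2), use $E_{n+1}(xe_n)=E_{n+1}(e_nx)=d^{-2}x$ and $E_n(x^*x)e_n=(xe_n)^*(xe_n)$. For (3), let $x\in M_{n+1}$ and $y=d^2E_{n+1}(xe_n)$. Then

$$e_{n+1}xe_n=d^2e_{n+1}xe_ne_{n+1}e_n=e_{n+1}ye_n,$$

so $xe_n=ye_n$ by (2). Part (4) follows from (1)–(3) and (M2). ∎

**Definition 1.1.3.** A **Markov lattice** of modulus $(d_1,d_2)$ is a family $(M_{i,j})_{i,j\ge0}$, increasing in both indices, with projections $e^1_i\in M_{i+1,0}$ and $e^2_j\in M_{0,j+1}$. We require that each $M_{\bullet,j}$ is a Markov tower of modulus $d_1$ with projections $e^1_i$, and each $M_{i,\bullet}$ is one of modulus $d_2$ with projections $e^2_j$.

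Towers have **rank** 1 and lattices have rank 2. A **morphism** is a compatible family of $*$-homomorphisms preserving the Jones projections. A **trace** is a faithful tracial state on the union which is preserved by all the expectations.

By Lemma 1.1.2(1), $e^1_i$ commutes with $e^2_j$. By (M2) and Lemma 1.1.2(2), the two families of expectations therefore form commuting squares, and morphisms commute with the expectations.

### 1.2 From Markov lattice to planar category

**Definition 1.2.1.** A **planar category** of rank $k\in\{1,2\}$ is a C\*-category $\mathcal M$ with object set $\mathbb N^k$, such that $\mathcal M(m,n)=0$ unless $m-n\in2\mathbb Z^k$. It is equipped with commuting $*$-functors $T_\nu$, where $T_\nu(n)=n+\epsilon_\nu$ and $\epsilon_\nu$ is the $\nu$-th basis vector, and with natural transformations $c^\nu:\mathrm{id}\Rightarrow T_\nu^2$ satisfying

$$(c^\nu_n)^*c^\nu_n=d_\nu,\qquad T_\nu(c^\nu_n)^*c^\nu_{n+\epsilon_\nu}=1,\qquad T_\mu(c_n^\nu)=c^\nu_{n+\epsilon_\mu}\quad(\mu\ne\nu).$$

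Morphisms of planar categories are $*$-functors which fix the objects and preserve $T_\nu$ and $c^\nu$.

When $\nu$ is fixed we omit it, and write $n+1$ for $n+\epsilon_\nu$ and $e_{n+1}$ for $e^\nu_{n_\nu+1}$. A **pivotal trace** is a family of faithful positive functionals $\operatorname{Tr}$ on the endomorphism algebras with

$$\operatorname{Tr}(fg)=\operatorname{Tr}(gf),\qquad \operatorname{Tr}(x)=\operatorname{Tr}(c_n^*T(x)c_n)\quad\text{for }x\in\operatorname{End}(n+1)\text{ and each }\nu.$$

**Proposition 1.2.2.** *The assignment $\mathcal M\mapsto(\operatorname{End}(n))_n$ is an equivalence from planar categories to Markov towers or lattices. Traces correspond to pivotal traces with $\operatorname{Tr}(1_0)=1$. Every morphism of $\mathcal M$ is a composite of endomorphisms and morphisms $c_n^\nu$, $(c_n^\nu)^*$.*

*Proof.* Let $\mathcal M$ be planar. The functor $T$ is faithful, since $c_n^*T^2(f)c_m=df$. Use $T$ as the inclusion, and put

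$$e_{n+1}=d^{-1}c_nc_n^*,\qquad E_{n+1}(x)=d^{-1}c_n^*T(x)c_n.\tag{1.1}$$

Naturality of $c$ shows that $E_{n+1}$ is a conditional expectation satisfying (M2). The zigzag relation $T(c_n)^*c_{n+1}=1$ gives (M1), (M3) and

$$T(c_n)=d\,e_{n+1}c_{n+1}.\tag{1.2}$$

Conversely, let $M$ be a tower or lattice. For $N-n\in2\mathbb N^k$ define the projection

$$q_{n,N}=\prod_\nu e^\nu_{n_\nu+1}e^\nu_{n_\nu+3}\cdots e^\nu_{N_\nu-1}\in M_N.$$

For $m,n$ of equal parity put $\mathcal M(m,n)=q_{n,N}M_Nq_{m,N}$, and call $N$ the level. We identify the levels $N$ and $N+2$ by $x\mapsto xe_{N+1}$, using Lemma 1.1.2(4). Multiplication and $*$ make $\mathcal M$ a C\*-category with $\operatorname{End}(n)=M_n$.

Fix $\nu$ and set

$$w_{n,N}=(de_{n+2}e_{n+1})(de_{n+4}e_{n+3})\cdots(de_Ne_{N-1}).$$

By (M1) and induction, this is a partial isometry from the $\nu$-th factor of $q_{n,N}$ to that of $q_{n+1,N+1}$. It commutes with the other factor. Define $T(x)=w_{n,N}xw_{m,N}^*$. This respects the identification of levels, because $de_{N+2}e_{N+1}$ commutes with $M_N$ and is a partial isometry from $e_{N+1}$ to $e_{N+2}$. So the $T_\nu$ are commuting $*$-functors extending the inclusions.

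Let $c_n=d^{1/2}e_{n+1}$ at level $n+2$. Then $c_n^*c_n=d$ and $T_\mu(c_n^\nu)=c^\nu_{n+\epsilon_\mu}$ for $\mu\neq\nu$. At levels $n+3$ and $n+4$ respectively,

$$T(c_n)=d^{3/2}e_{n+1}e_{n+2},\qquad T^2(c_n)=d^{5/2}e_{n+1}e_{n+2}e_{n+3}.$$

The first formula gives the zigzag relation.

Let $\gamma_{n,N}:n\to N$ be the composite of the isometries $d_\nu^{-1/2}c^\nu$. Every morphism has the form $\gamma_{n,N}^*x\gamma_{m,N}$ with $x\in M_N$, which proves the last assertion. So naturality of $c$ need only be checked on these generators. For endomorphisms it is Lemma 1.1.2(1). For $c_n$ and $c_n^*$, both sides of the naturality equation equal $de_{n+1}e_{n+3}$ at level $n+4$. For $c^\mu_n$ and its adjoint, $\mu\ne\nu$, both sides equal $(d_1d_2)^{1/2}e^1_{n_1+1}e^2_{n_2+1}$ at level $n+(2,2)$.

This construction is functorial and recovers $M$. If $M$ came from a planar category, then $\gamma_{n,N}\gamma_{n,N}^*=q_{n,N}$ there. Hence $f\mapsto\gamma_{n,N}f\gamma_{m,N}^*$ is a natural isomorphism onto the category just constructed. It preserves $c$, and it preserves $T$ by (1.2).

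Finally, for a trace $\tau$, the functionals $(\prod_\nu d_\nu^{N_\nu})\tau$ on $M_N$ respect the identification of levels by (M3), so they satisfy $\operatorname{Tr}(fg)=\operatorname{Tr}(gf)$. By (1.1), the second pivotal identity is equivalent to invariance under the expectations. ∎

## 2. Standard λ-lattices and their (bi)modules

### 2.1 Standard λ-lattices and the 2-shift map

**Definition 2.1.1.** A **standard λ-lattice** of modulus $d$ consists of unital C\*-algebras $(A_{i,j})_{0\le i\le j}$ with $A_{i,j}\subset A_{k,l}$ for $k\le i\le j\le l$, projections $e_n\in A_{n-1,n+1}$, and conditional expectations $E^r_{i,j}:A_{i,j}\to A_{i,j-1}$ and $E^l_{i,j}:A_{i,j}\to A_{i+1,j}$ for $i<j$, such that:

- (a) each row $(A_{i,i+n})_{n\geq0}$ is a Markov tower of modulus $d$, with projections $e_{i+n}$ and expectations $E^r$;
- (b) for $1\le i<j$ and $x\in A_{i,j}$, we have $e_ixe_i=E^l_{i,j}(x)e_i$, $\ E^l_{i-1,j}(e_i)=d^{-2}$, and $A_{i-1,j}e_i=A_{i,j}e_i$;
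- (c) $E^l_{i,j}E^r_{i,j+1}=E^r_{i+1,j+1}E^l_{i,j+1}$;
- (d) $[A_{i,j},A_{k,l}]=0$ for $j\le k$.

As in Lemma 1.1.2, condition (b) makes $x\mapsto xe_i$ a $*$-isomorphism $A_{i+1,j}\to e_iA_{i-1,j}e_i$. The element

$$u_{i,j}=d^{j-i}e_{i+1}e_{i+2}\cdots e_{j+1}\in A_{i,j+2}$$

is a partial isometry from $e_{j+1}$ to $e_{i+1}$. Hence there is a unique $*$-isomorphism $S:A_{i,j}\to A_{i+2,j+2}$, the **2-shift**, with

$$S(x)u_{i,j}=u_{i,j}x.\tag{2.1}$$

It is compatible with both inclusions, since $u_{i,j+1}=du_{i,j}e_{j+2}$ and $u_{i-1,j}=de_iu_{i,j}$. Taking $(i,j)=(n-1,n+1)$ gives $S(e_n)=e_{n+2}$.

**Remark 2.1.2.** The algebras and projections determine the expectations. Only $E^l_{0,j}$ needs comment. For $x\in A_{0,j}$, the element $xe_{j+1}=xu_{0,j}^*e_1u_{0,j}$ lies in $A_{1,j+2}e_1A_{1,j+2}$, where $E^l_{0,j+2}$ is determined by (b). By (c), $E^l_{0,j}(x)=d^2E^rE^rE^l_{0,j+2}(xe_{j+1})$.

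### 2.2 From standard λ-lattice to planar tensor category

**Definition 2.2.1.** A **planar tensor category** is a strict C\* tensor category $\mathcal A$ with objects $(\mathbb N,+)$, a morphism $c:0\to2$ and a projection $p\in\operatorname{End}(0)$, such that

$$c^*c=d,\qquad(c^*\otimes1_1)(1_1\otimes c)=1_1,\qquad p\otimes1_1=1_1\otimes(1-p).$$

The last relation forces $\mathcal A(m,n)=0$ for $m-n$ odd. So $\mathcal A$ is a planar category with $T=-\otimes1_1$ and $c_n=1_n\otimes c$. We write $L=1_1\otimes-$.

By Mac Lane coherence, the Cauchy completions of planar tensor categories are exactly the categories in Theorem A(1). The object $n$ corresponds to $(X\oplus\overline X)^{\otimes n}$, the projection $p$ to $1^+$, and $c$ to the sum of the two coevaluations.

*Proof of Theorem A(1).* Given $\mathcal A$, put $A_{i,j}=p\otimes1_i\otimes\operatorname{End}(j-i)$, with the normalized right and left partial traces as expectations. Proposition 1.2.2 and Lemma 1.1.2, applied to $\mathcal A$ and to its reverse, give (a) and (b). The interchange law gives (c) and (d).

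Given $A$, let $\mathcal A$ be the planar category of the tower $A_{0,n}\oplus A_{1,n+1}$, whose Jones projections are $\tilde e_n=(e_n,e_{n+1})$. The map

$$L(x,y)=(y,S(x))$$

is a morphism from this tower to the same tower shifted by one step. By Proposition 1.2.2 it extends to a $*$-functor with $L(n)=n+1$, $LT=TL$ and $L(c_n)=c_{n+1}$. For $f:m\to m'$ and $g:n\to n'$ we claim that

$$T^{n'}(f)L^m(g)=L^{m'}(g)T^n(f).\tag{2.2}$$

This identity is stable under composition in either variable, and under taking both adjoints. So three cases suffice.

- If $g=c_n$, it is naturality of $c$.
- If $f,g$ are endomorphisms, it follows from (d), since $L^m(g)\in A_{m,m+n}\oplus A_{m+1,m+n+1}$.
- Let $f=c_m$ and let $g$ be an endomorphism. Iterating (1.2) gives $T^n(c_m)=uc_{m+n}$ with $u=(u_{m,m+n},u_{m+1,m+n+1})$. Since $L^2=S\oplus S$, the claim follows from (2.1) and naturality of $c$.

Define $f\otimes g$ as the common value in (2.2). This is a $*$-bifunctor, and it is strictly associative because $LT=TL$. With $c=c_0$ and $p=(1,0)$ we obtain a planar tensor category. Its lattice is $A$, because $S$ is surjective.

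If $A$ came from a planar tensor category, then $x\mapsto(p\otimes x,\ p\otimes1_1\otimes x)$ is an isomorphism of towers $\operatorname{End}(n)\to A_{0,n}\oplus A_{1,n+1}$. It extends to an isomorphism of planar categories. By (2.1), $S=1_2\otimes-$, so this isomorphism intertwines the two functors $L$, and hence the tensor products. ∎

### 2.3 From standard module to bimodule category

**Definition 2.3.1.** A **standard $(A,B)$-module** is a Markov lattice $M$ with morphisms of towers $\alpha:A_{0,\bullet}\to M_{\bullet,0}$ and $\beta:B_{0,\bullet}\to M_{0,\bullet}$ such that, for all $i,j$ and $k\le l$,

$$[\alpha(A_{k,l}),M_{k,j}]=0,\qquad[\beta(B_{k,l}),M_{i,k}]=0.$$

Morphisms of modules are required to preserve $\alpha$ and $\beta$.

On the categorical side of Theorem A(2), all coherence isomorphisms are unitary. That $Z$ is a generator means that every object is a summand of a finite sum of objects $Z\lhd i\lhd j$. A morphism is a bimodule $*$-functor $F$ with a unitary $F(Z)\cong Z'$, taken up to unitary natural isomorphism compatible with these data.

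*Proof of Theorem A(2).* Restrict to the objects $Z\lhd i\lhd j$ and strictify. The right hand side becomes the category of rank 2 planar categories with commuting strict actions $\lhd_1,\lhd_2$ such that

$$T_\nu=-\lhd_\nu1_1,\qquad c^\nu_m=1_m\lhd_\nu c,\qquad 1_0\lhd_\nu p=1_0,$$

and strict bimodule functors fixing the objects. Such a category gives a standard module, with $\alpha(g)=1_0\lhd_1g$ and $\beta(h)=1_0\lhd_2h$.

Conversely, let $M$ be a standard module with planar category $\mathcal M$. The morphism of towers $(x,y)\mapsto\alpha(x)$ extends to a functor $\alpha:\mathcal A\to\mathcal M$. For $m\in\mathbb N^2$ put $\alpha_m=T_2^{m_2}\alpha L^{m_1}$. Then

$$\alpha_mT=T_1\alpha_m,\quad\alpha_mL=\alpha_{m+\epsilon_1},\quad T_2\alpha_m=\alpha_{m+\epsilon_2},\quad\alpha_m(c_n)=c^1_{m+n\epsilon_1}.\tag{2.3}$$

For $f:m\to m'$ in $\mathcal M$ and $g:n\to n'$ in $\mathcal A$ we claim that

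$$T_1^{n'}(f)\,\alpha_m(g)=\alpha_{m'}(g)\,T_1^n(f).\tag{2.4}$$

For $g=c_n$ this is naturality of $c^1$, so we may take $g$ to be an endomorphism. If $f$ is an endomorphism, (2.4) is the standard condition. If $f=c^1_m$, it is the image of (2.2) under $T_2^{m_2}\alpha$. If $f=c^2_m$, it is naturality of $c^2$.

Define $f\lhd_1g$ by (2.4), and define $\beta_m$ and $\lhd_2$ symmetrically. By (2.3) these are strict actions. To see that they commute, it suffices to compare $(f\lhd_1g)\lhd_2h$ with $(f\lhd_2h)\lhd_1g$ when two of the three morphisms are identities. There equality follows from $T_1T_2=T_2T_1$, from (2.3), and from its analogue for $\beta$.

Any pair of actions inducing $\alpha,\beta$ must be given by these formulas. So the two constructions are mutually inverse. The assertions about morphisms and traces follow from Proposition 1.2.2. ∎

**Remark 2.3.2.** For $x\in\operatorname{End}(n+1)$ we have $x=c_{n+1}^*T(T(x)c_n)$, and so $\|x\|^2\le d^2\|E_{n+1}(x^*x)\|$. If $M_{0,0}=\mathbb C$, each $M_{i,j}$ is therefore a reflexive C\*-algebra, hence finite dimensional. Over Popa lattices, $\alpha$ and $\beta$ are injective because they commute with the faithful expectations. This recovers Chen's theorem.

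## 3. Tunnels

From now on we work in the W\*-case, with separable preduals.

### 3.1 Higher relative commutants

**Definition 3.1.1.** A **tunnel** is a sequence of von Neumann algebras $P_0\supset P_{-1}\supset\cdots$, with conditional expectations $P_{1-i}\to P_{-i}$ and projections $e_i\in P_{1-i}$ for $i\geq1$. We require that each segment $P_{-j}\subset\dots\subset P_0$, with the projections $e_{j-1},\dots,e_1$, satisfies (M1)–(M3), and that $P_{1-i}=\operatorname{span}P_{-i}e_iP_{-i}$.

It has **standard invariant** $A$ if we are given isomorphisms $A_{i,j}\cong P_{-j}'\cap P_{-i}$ which respect the inclusions and the $e_i$.

**Proposition 3.1.2.** *If the tunnels $P,Q$ have standard invariants $A,B$, then $M(H)$ is a standard $(A,B)$-module for every correspondence $H$.*

*Proof.* The projection $e_i$ generates $P_{1-i}$ as an ideal, so there are finitely many $v_k\in P_{1-i}e_i$ with $\sum v_kv_k^*=1$. For $x\in P_{-i}'$ put

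$$E_i(x)=\sum_kv_kxv_k^*.\tag{3.1}$$

For $y\in P_{1-i}$ write $v_l^*yv_k=y_{lk}e_i$ with $y_{lk}\in P_{-i-1}$. These coefficients commute with $x$ and $e_i$, so

$$yE_i(x)=\sum_{k,l}v_ly_{lk}xv_k^*=\sum_{k,l}v_lxy_{lk}v_k^*=E_i(x)y.$$

Thus $E_i$ is a conditional expectation onto $P_{1-i}'$, and it preserves $Q_{-j}'$. Since $v_k^*e_i\in P_{-i-1}e_i$, we also get $E_i(x)e_i=\sum v_kv_k^*e_ixe_i=e_ixe_i$. Finally, (M1) gives $E_{i+1}(e_i)=d^{-2}$.

The same holds in the other direction, so $M(H)$ is a Markov lattice. The representations of $P_0,Q_0$ define $\alpha,\beta$. The standard condition holds because $A_{k,l}\subset P_{-k}$ and $B_{k,l}\subset Q_{-k}$. ∎

### 3.2 Adjoining semicircular morphisms

A **representation** of a W\*-category $\mathcal C$ is a normal $*$-functor to Hilbert spaces. Equivalently, it is a normal representation of the linking algebra $\operatorname{End}(\bigoplus_mm)$. We write $\operatorname{Hom}(\phi,\psi)$ for the bounded natural transformations. Functors and transformations extend to the completion of $\mathcal C$ under direct sums and subobjects. We use the following standard facts [GLR85].

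- (R1) Every representation embeds in a multiple of any faithful representation $\omega$.
- (R2) If $\omega$ is faithful, an operator $\omega(m)\to\omega(n)$ which intertwines $\operatorname{End}(\omega)$ is of the form $\omega(f)$. This is the bicommutant theorem.
- (R3) Suppose $z$ is a generator in the W\*-sense: each $1_y$ is a sum $\sum v_kv_k^*$ with partial isometries $v_k:z\to y$. Then, for a normal $*$-functor $\Phi$, evaluation at $z$ is an isomorphism $\operatorname{End}(\Phi)\to\Phi(\operatorname{End}z)'\cap\operatorname{End}(\Phi z)$.

The inverse in (R3) is $F_y=\sum\Phi(v_k)F_z\Phi(v_k)^*$. The same formula proves (R3) for functors of two variables which are normal in each.

Fix an alphabet $I$ with countably infinitely many **neutral** letters, for which $|a|=0$, and countably infinitely many **string** letters, for which $|a|=1$. For a word $v$, let $|v|$ be its number of string letters. Its **length** is its total number of letters.

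Let $\mathcal C$ be a planar W\*-category with one direction $(T,c)$ singled out, and let $\Phi$ be a representation. Put $\kappa^a_m=\Phi(c_m^*)$ if $|a|=1$, and $\kappa^a_m=1$ if $|a|=0$. For $\xi\in\operatorname{Hom}(\Phi T^{|a|},\Phi)$ define

$$\xi^\sharp_m=\kappa^a_m\,\xi^*_{m+|a|}.$$

By naturality and the zigzag relation, $\sharp$ is a conjugate-linear involution of $\operatorname{Hom}(\Phi T^{|a|},\Phi)$. We omit the subscripts of components when the sources and targets determine them.

**Construction 3.2.1.** For a representation $\phi$, let

$$\mathcal F\phi=\bigoplus_{v\text{ a word}}\phi T^{|v|}.$$

Let $\iota:\phi\to\mathcal F\phi$ be the inclusion of the empty word, which we call the vacuum. Let $\ell_a\in\operatorname{Hom}((\mathcal F\phi)T^{|a|},\mathcal F\phi)$ map the summand $v$ identically onto the summand $av$. Put

$$s_a=\ell_a+\ell_a^\sharp,\qquad s_{a,m}:\mathcal F\phi(m+|a|)\to\mathcal F\phi(m).$$

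For a faithful $\phi$, let $\Gamma(\mathcal C)$ be the W\*-category, with the same objects as $\mathcal C$, generated on $\mathcal F\phi$ by $\mathcal C$ and the $s_{a,m}$. Natural transformations $\phi\to\psi$ induce maps $\mathcal F\phi\to\mathcal F\psi$ commuting with $\ell_a$ and $\ell_a^*$. So by (R1), every $\mathcal F\psi$ is a normal representation of $\Gamma(\mathcal C)$.

**Proposition 3.2.2.**

1. *There is a faithful normal conditional expectation $\mathbb E:\Gamma(\mathcal C)\to\mathcal C$ with $\iota^*x\iota=\phi(\mathbb Ex)$ in every $\mathcal F\phi$.*
2. *Suppose $F_k\in\Gamma(\mathcal C)(m+k,m'+k)$, $k\ge0$, satisfy $F_ks_a=s_aF_{k+|a|}$ for all $a,k$. Then $F_k=T^k(f)$ for one $f\in\mathcal C(m,m')$.*
3. *If $\operatorname{Tr}$ is a pivotal trace on $\mathcal C$, then $\operatorname{Tr}\mathbb E(xy)=\operatorname{Tr}\mathbb E(yx)$ on $\Gamma(\mathcal C)$.*
4. *A normal $*$-functor $\Theta:\mathcal C\to\mathcal C'$ with $\Theta T=T\Theta$ and $\Theta(c_m)=c_{\Theta m}$ extends to a normal $*$-functor $\Gamma(\mathcal C)\to\Gamma(\mathcal C')$, which sends $s_{a,m}$ to $s_{a,\Theta m}$ and commutes with $\mathbb E$.*

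*Proof.* (1) For $v=a_1\cdots a_n$ put $s_v=s_{a_1}\cdots s_{a_n}$. We have $s_{a,m}^*=s_{a,m+1}c_m$ for string letters and $s_a^*=s_a$ for neutral letters. By naturality of the $s_a$, the morphisms $s_vh$ with $h\in\mathcal C$ therefore span a σ-weakly dense $*$-subcategory.

The relations $\ell_a^\sharp\ell_b=\delta_{ab}\kappa^a$ and $\iota^*\ell_a=0=\ell_a^\sharp\iota$ give $\iota^*s_{v,m}\iota=\phi(\mu_{v,m})$. Here $\mu_{v,m}:m+|v|\to m$ is a sum over the noncrossing pairings of $v$ which pair equal letters. Each pairing contributes the Temperley–Lieb cap diagram which it induces on the string letters. Hence compression by $\iota$ defines a normal expectation $\mathbb E$, independent of $\phi$.

For faithfulness, define natural maps $\rho_a^\pm:\mathcal F(\phi T^{|a|})\to\mathcal F\phi$ acting at the other end of a word. The map $\rho_a^+$ sends the summand $v$ identically onto $va$. At the object $m$, the map $\rho_a^-$ sends $va$ to $v$ by the map $\kappa^a_{m+|v|}$ of $\phi$, and kills words not ending in $a$. Both commute with $\ell_b$ and $\ell_b^\sharp$, with two exceptions:

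$$\ell_b^\sharp\rho_a^+-\rho_a^+\ell_b^\sharp=\delta_{ab}\,\iota\kappa^a\iota^*=\rho_a^-\ell_b-\ell_b\rho_a^-.$$

Thus $\rho_a=\rho_a^++\rho_a^-$ commutes with every $s_b$, and so intertwines $\Gamma(\mathcal C)$.

If $\mathbb E(x^*x)=0$, then $x$ kills the vacuum of every $\mathcal F\phi$. The identity $x\rho_a^+\zeta=\rho_ax\zeta-x\rho_a^-\zeta$ and induction on length, for all $\phi$ simultaneously, give $x=0$.

(2) Along a sequence of distinct neutral letters, $\ell_a^*\to0$ and $\rho_a^-\to0$ strongly. Hence

$$s_a\rho_a=\ell_a\rho_a+\ell_a^*\rho_a^-+\rho_a^+\ell_a^*+\iota\iota^*\longrightarrow\iota\iota^*\quad\text{weakly}.$$

So $F_k$ commutes with $\iota\iota^*$, which gives $(F_k-\mathbb EF_k)\iota=0$. By faithfulness, $F_k\in\mathcal C$. For a string letter $a$, naturality now gives $s_a(F_{k+1}-TF_k)=0$. Since $\mathbb E(s_a^*s_a)=1$, it follows that $F_{k+1}=TF_k$.

(3) By normality and multiplicativity, it suffices to treat generators $x$ and monomials $y$. The case $x\in\mathcal C$ is clear. Let $x=s_{a,m}$ and $y=s_wh$, with $h:m\to m+|a|+|w|$. Then

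$$\mathbb E(xy)=\mu_{aw,m}h,\qquad\mathbb E(yx)=\mu_{wa,m+|a|}T^{|a|}(h).$$

Cyclic rotation is a bijection from the noncrossing pairings of $wa$ to those of $aw$. If $|a|=0$, the two expressions are therefore equal. If $|a|=1$, rotation gives

$$c_m^*\,T(\mu_{wa,m+1})\,c_{m+1+|w|}=\mu_{aw,m}.$$

Hence $c_m^*T(\mathbb E(yx))c_m=\mathbb E(xy)$, and the traces agree.

(4) For a faithful representation $\phi'$ of $\mathcal C'$ we have $(\mathcal F\phi')\Theta=\mathcal F(\phi'\Theta)$, with the same $\iota$ and $s_a$. The right side is a normal representation of $\Gamma(\mathcal C)$, and its image lies in $\Gamma(\mathcal C')$. ∎

### 3.3 From standard λ-lattice to tunnel

Let $\mathcal A$ be the planar tensor category of $A$, and put $\mathcal P=\Gamma(\mathcal A)$. By Proposition 3.2.2(4), $L$ extends to $\mathcal P$. For $g\in\mathcal A(n,n')$, naturality of the $s_a$ shows that $(g\otimes1_k)_k$ is a natural transformation $L^n\Rightarrow L^{n'}$ on $\mathcal P$. We write $g\rhd y$ for its component at $y$. By Proposition 3.2.2(2),

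$$\operatorname{Hom}(L^n,L^{n'})=\mathcal A(n,n').\tag{3.2}$$

The central projection $p\rhd-$ splits the completion of $\mathcal P$ as $\mathcal P^0\oplus\mathcal P^1$, where it equals $1$ on $\mathcal P^0$. We read these superscripts modulo 2. The functor $L$ interchanges the two summands.

**Construction 3.3.1.** We choose generators $z_i$ of $\mathcal P^i$ and unitaries $u_i:Lz_{i+1}\to z_i$, for $i\ge0$.

*Popa lattices.* Give $\mathcal A$ the pivotal trace $\operatorname{Tr}(x,y)=d^n(\tau(x)+\tau(y))$ on $\operatorname{End}(n)$. Since the expectations preserve $\tau$, (2.1) gives $\tau S=\tau$, and $\tau(ye_i)=d^{-2}\tau(y)$ for $y\in A_{i,j}$, $i\geq1$. Hence

$$\operatorname{Tr}(Lx)=d\operatorname{Tr}(x),\qquad\operatorname{Tr}(L(x)\tilde e_1)=d^{-1}\operatorname{Tr}(x),\tag{3.3}$$

the latter for $x\in\operatorname{End}(n)$ with $n\ge1$. These identities pass to the faithful trace $\operatorname{Tr}\mathbb E$ on $\mathcal P$.

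By (3.2) with $n=n'=0$, the linking algebras of $\mathcal P^0$ and $\mathcal P^1$ are factors. Their corners at $p$ and $1-p$ have trace one and contain semicircular elements, so they are II₁ factors. Let $z_i$ be a projection of trace $d^{-i}$ under $p$ or $1-p$, according to the parity of $i$. The unitaries $u_i$ exist by (3.3).

*Other lattices.* Let $z_i$ be the $\mathcal P^i$-component of $\bigoplus_{k\ge0}k^{\oplus\infty}$. Then $Lz_{i+1}$ is the $\mathcal P^i$-component of $\bigoplus_{k\ge1}k^{\oplus\infty}$. Since $0$ embeds in $2$, each of these objects embeds in the other, so they are unitarily isomorphic.

In both cases put $U_0=1$ and $U_{i+1}=U_iL^i(u_i)$, so that $U_i:L^iz_i\to z_0$. Define

$$P^A_{-i}=U_i\,L^i(\operatorname{End}z_i)\,U_i^*,\qquad\pi(g)=U_j(g\rhd z_j)U_j^*\quad(g\in A_{0,j}).$$

By naturality, $\pi(g)$ does not depend on $j$.

**Proposition 3.3.2.** *$P^A$ is a tunnel, and $\pi$ identifies its standard invariant with $A$. For a Popa lattice it consists of II₁ factors with trace-preserving expectations, and $\pi$ preserves the trace.*

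*Proof.* Write $P=P^A$. Conjugation by $U_j$ identifies $P_{-j}\subset\dots\subset P_0$ with

$$\operatorname{End}(z_j)\subset\operatorname{End}(Lz_j)\subset\dots\subset\operatorname{End}(L^jz_j).$$

This is the beginning of a Markov tower, by (1.1) applied to $L$ and $c\rhd-$. Its Jones projections are $\pi(e_{j-1}),\dots,\pi(e_1)$. Its expectations do not depend on $j$, and they restrict to the $E^l$ on $\pi(A)$.

By pull down, $\operatorname{span}P_{-i}\pi(e_i)P_{-i}$ is the ideal of $P_{1-i}$ generated by $\pi(e_i)$. For a Popa lattice it is everything, because II₁ factors are simple. In the other case it is everything because $L^2z_{i+1}\cong z_{i+1}$, so that $\pi(e_i)\sim1$.

By (R3) and (3.2), the commutant of $L^{j-i}(\operatorname{End}z_j)$ in $\operatorname{End}(L^{j-i}z_j)$ consists of the $h\rhd z_j$ with $h\in\operatorname{End}_{\mathcal A}(j-i)$. Hence $P_{-j}'\cap P_{-i}=\pi(A_{i,j})$. For $g\in A_{0,j}$ the transformation $g\rhd-$ is supported on $\mathcal P^j$, which $z_j$ generates, so $\pi$ is injective.

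For a Popa lattice, (3.3) says that the expectations preserve the trace. Their composite restricts to $\tau$ on $A_{0,j}$, so $\pi$ preserves the trace. ∎

## 4. From Markov lattice to correspondence

Fix a standard $(A,B)$-module $M$, its category $\mathcal M$, and a faithful representation $\omega$ of $\mathcal M$ on separable Hilbert spaces. Letters $a$ refer to the first direction and letters $b$ to the second. In particular, $\kappa^a$ is built from $c^1$ and $\kappa^b$ from $c^2$.

### 4.1 Two commuting semicircular systems

**Construction 4.1.1.** Choose a bijection $b\mapsto b'$ of $I$ such that $(|b'|,|b|)$ takes each of the values $(0,0)$, $(1,0)$, $(0,1)$ infinitely often, and never equals $(1,1)$. Choose $\sharp$-fixed elements

$$\xi_b\in\operatorname{Hom}(\omega T_1^{|b'|}T_2^{|b|},\omega),\qquad\|\xi_b\|\le\tfrac12,$$

with the following properties:

- (i) $\xi_b=\frac12\mathrm{id}_\omega$ for infinitely many $b$ with $|b'|=|b|=0$;
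- (ii) the $\xi_b$ span weak\* dense subspaces of $\operatorname{End}(\omega)$, $\operatorname{Hom}(\omega T_1,\omega)$ and $\operatorname{Hom}(\omega T_2,\omega)$.

This is possible because each of these spaces has separable predual and is spanned by its $\sharp$-fixed elements. Put $\theta_b=\xi_b$ if $|b|=0$, and $\theta_b=\xi_b^*$ if $|b|=1$. In all three cases,

$$\theta_b\in\operatorname{Hom}(\omega T_1^{|b'|},\omega T_2^{|b|}),\qquad\kappa^{b'}\theta_b^*=\xi_b=\kappa^b\theta_b,\tag{4.1}$$

where $b'$ is regarded as a letter in the first direction. The defect operator $D_b=(1-\theta_b\theta_b^*)^{1/2}$ is invertible.

Define a representation of $\mathcal M$ by

$$\Omega=\bigoplus_{v,w\text{ words}}\omega T_1^{|v|}T_2^{|w|}.$$

Denote its summands by $[v,w]$, and let $\iota$ be the inclusion of $[\emptyset,\emptyset]$. Let $\ell_a\in\operatorname{Hom}(\Omega T_1^{|a|},\Omega)$ map $[v,w]$ identically onto $[av,w]$. Define $r_b\in\operatorname{Hom}(\Omega T_2^{|b|},\Omega)$ as follows.

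- If $w\ne\emptyset$, it maps $[v,w]$ identically onto $[v,bw]$.
- It maps $[v,\emptyset]$ into $[vb',\emptyset]\oplus[v,b]$ by $\zeta\mapsto(\theta_b^*\zeta,\,D_b\zeta)$. At the object $m$, the components of $\theta_b^*$ and $D_b$ are taken at $T_1^{|v|}m$.

Finally, put $s_a=\ell_a+\ell_a^\sharp$ and $t_b=r_b+r_b^\sharp$.

**Lemma 4.1.2.**

1. *Each of $(\Omega,(s_a))$ and $(\Omega,(t_b))$ is unitarily equivalent to a Fock representation as in Construction 3.2.1, for $T_1$ and $T_2$ respectively.*
2. *$s_at_b=t_bs_a$ as transformations $\Omega T_1^{|a|}T_2^{|b|}\Rightarrow\Omega$.*
3. *$\iota^*s_{b'}t_b\iota=\xi_b$.*
4. *$s_{b'}t_b\to\frac12\iota\iota^*$ weakly along the letters in (i).*

*Proof.* (1) For the $s_a$ this is immediate. The $r_b$ are isometries, since $\theta_b\theta_b^*+D_b^2=1$. Their ranges are orthogonal, and they raise the total length of $(v,w)$ by one. Let $\omega_2=\bigcap_b\ker r_b^*$. The iterates $r_w$ map the representations $\omega_2T_2^{|w|}$ onto mutually orthogonal subrepresentations. These exhaust $\Omega$, by induction on total length. This identifies $\Omega$ with $\mathcal F\omega_2$, and the $r_b$ with its creation operators.

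(2) Checking on each summand gives

$$\ell_ar_b=r_b\ell_a,\qquad\ell_a^*r_b=r_b\ell_a^*+\delta_{ab'}\,\iota\theta_b^*\iota^*.\tag{4.2}$$

For the second identity, $\ell_a^*r_b$ and $r_b\ell_a^*$ agree on $[v,w]$ when $v\ne\emptyset$. Both vanish on $[\emptyset,w]$ when $w\ne\emptyset$. On the vacuum, $\ell_a^*r_b\iota=\delta_{ab'}\iota\theta_b^*$.

By naturality and $T_\mu(c^\nu)=c^\nu$, the cap $\kappa^a$ commutes with $r_b,r_b^*$, and $\kappa^b$ commutes with $\ell_a,\ell_a^*,\kappa^a$. So (4.2) and its adjoint give $\ell_a^\sharp r_b^\sharp=r_b^\sharp\ell_a^\sharp$ and

$$\ell_a^\sharp r_b-r_b\ell_a^\sharp=\delta_{ab'}\,\iota\kappa^a\theta_b^*\iota^*,\qquad r_b^\sharp\ell_a-\ell_ar_b^\sharp=\delta_{ab'}\,\iota\kappa^b\theta_b\iota^*.\tag{4.3}$$

The difference of these two expressions is $s_at_b-t_bs_a$, and it vanishes by (4.1).

(3) We have $\iota^*s_{b'}t_b\iota=\iota^*\ell_{b'}^\sharp r_b\iota=\xi_b$, by (4.3) and (4.1).

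(4) For the letters in (i),

$$s_{b'}t_b=\ell_{b'}t_b+\ell_{b'}^*r_b^*+r_b\ell_{b'}^*+\tfrac12\iota\iota^*.$$

Both $\ell_{b'}^*$ and $r_b^*$ tend to zero strongly, so the first three terms tend to zero weakly. ∎

### 4.2 The reconstruction theorem

Let $\mathcal P=\Gamma(\mathcal A)$ and $\mathcal Q=\Gamma(\mathcal B)$. We define a functor $\Psi$ on $\mathcal P\times\mathcal Q$ with $\Psi(k)=\Omega(k)$ for $k\in\mathbb N^2$.

In the first variable, $g\in\mathcal A$ acts by $\Omega(\alpha_{(0,k_2)}(g))$, and the semicircular generators act by the $s_a$. This is a normal representation of $\mathcal P$, by Lemma 4.1.2(1), equation (2.3) and Proposition 3.2.2(4). In the second variable we use $\beta_{(k_1,0)}$ and the $t_b$.

The two actions commute, as we check on generators. The actions of $\mathcal A$ and $\mathcal B$ commute by Theorem A. By naturality and (2.3), $\mathcal A$ commutes with the $t_b$, and likewise $\mathcal B$ with the $s_a$. The remaining case is Lemma 4.1.2(2).

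For $m,k\in\mathbb N^2$ put $\Psi_m=\Psi\circ(L^{m_1}\times L^{m_2})$ and $T^k=T_1^{k_1}T_2^{k_2}$. Thus $\Psi_m(k)=\Omega(m+k)$.

**Proposition 4.2.1.** *The map $f\mapsto(\Omega(T^kf))_k$ is a bijection $\mathcal M(m,m')\to\operatorname{Hom}(\Psi_m,\Psi_{m'})$.*

*Proof.* The family $\Omega(T^kf)$ is natural for $\mathcal A$ and $\mathcal B$ by (2.4), and it intertwines $s_a,t_b$ because these are natural. The map is injective since $\omega$ is faithful. Now let $F\in\operatorname{Hom}(\Psi_m,\Psi_{m'})$.

*Step 1: restriction to the vacuum.* By Lemma 4.1.2(4), each $F_k$ commutes with $\iota\iota^*$. So $F_k\iota=\iota G_k$ and $\iota^*F_k=G_k\iota^*$ for operators $G_k:\omega(m+k)\to\omega(m'+k)$. By Lemma 4.1.2(3),

$$G_k\,\xi_b=\xi_b\,G_{k+(|b'|,|b|)}.$$

By (ii), the corresponding relation holds for every $\xi$ in $\operatorname{End}(\omega)$, $\operatorname{Hom}(\omega T_1,\omega)$ or $\operatorname{Hom}(\omega T_2,\omega)$.

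*Step 2: the restriction comes from $\mathcal M$.* The relations for $\operatorname{End}(\omega)$ and (R2) give $G_k=\omega(f_k)$ with $f_k\in\mathcal M(m+k,m'+k)$. For $\xi\in\operatorname{Hom}(\omega T_\nu,\omega)$ we then have

$$\xi\,\omega(f_{k+\epsilon_\nu})=\omega(f_k)\,\xi=\xi\,\omega(T_\nu f_k).$$

By (R1) applied to $\omega T_\nu$, these $\xi$ have no common kernel. Hence $f_{k+\epsilon_\nu}=T_\nu f_k$, and so $f_k=T^kf_0$.

*Step 3: the restriction determines $F$.* Subtracting the image of $f_0$, we may assume that $F_k\iota=0$ for all $k$. Suppose that every $F_k$ kills the summands of total length at most $n$. For $\zeta$ of total length $n$,

$$F\ell_a\zeta=s_aF\zeta-F\ell_a^\sharp\zeta=0,\qquad Fr_b\zeta=t_bF\zeta-Fr_b^\sharp\zeta=0.$$

The vectors $\ell_a\zeta$ and $r_b\zeta$ span a dense subspace in total length $n+1$. Indeed, the $\ell_a$ produce every $[v,w]$ with $v\ne\emptyset$, and the $r_b$ produce $[\emptyset,w]$ for $w$ of length at least two. Since $D_b$ is invertible, $r_b\iota$ produces $[\emptyset,b]$ modulo $[b',\emptyset]$. By induction, $F=0$. ∎

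*Proof of Theorem B.* By Propositions 3.1.2 and 3.3.2, it remains to realize $M$. Let $P=P^A$ and $Q=P^B$, and mark the data of Construction 3.3.1 for $B$ with primes. Then

$$H=\Psi(z_0,z_0')$$

is a correspondence of $P_0$ and $Q_0$.

Since $\alpha(p)=\beta(p)=1$, the functor $\Psi_{(i,j)}$ is supported on $\mathcal P^i\times\mathcal Q^j$. By (R3), evaluation at $(z_i,z_j')$ followed by conjugation by $\Psi(U_i,U_j')$ is a $*$-isomorphism from $\operatorname{End}(\Psi_{(i,j)})$ onto $(P_{-i}\cup Q_{-j})'$. Together with Proposition 4.2.1, this gives

$$M_{i,j}\cong\operatorname{End}(\Psi_{(i,j)})\cong M_{i,j}(H).$$

If $f$ corresponds to the transformation $F$, then $T_1f$ corresponds to $(F_{(Ly,y')})_{y,y'}$. Naturality of $F$ at $u_i$ shows that both give the same operator on $H$. The same holds for $T_2$, so the isomorphisms respect the inclusions.

For $g\in A_{0,i}$, the element $\alpha(g)$ corresponds to $\Psi(g\rhd-,1)$, and hence to the action of $\pi(g)$ on $H$. The same holds for $\beta$. In particular the Jones projections are preserved, and $M\cong M(H)$ as standard modules. ∎

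**Remark 4.2.2.** Separability is used only to index the $\xi_b$ by a countable alphabet. For any infinite cardinal, one may take that many letters of each kind and allow nonseparable $H$. The same proof then realizes all modules whose preduals have density character at most that cardinal.

## 5. The tracial case

Let $A,B$ be Popa lattices and $P=P^A$. We use reduced amalgamated free products [Ue99] and a relative commutant argument going back to Popa [Po93].

*Proof of Theorem C.* Suppose first that $P_0\subset N_0$, and put $M_{i,j}=P_{-i}'\cap N_j$. The expectations of the Jones tower and the maps (3.1) make $M$ a standard $(A,B)$-module. The former preserve the trace of $N_j$. The trace-preserving expectation $N_j\to P_0$ commutes with (3.1) and maps $M_{i,j}$ into $A_{0,i}$. There (3.1) equals $E^r_{0,i}$, which preserves the trace by Proposition 3.3.2. So $M$ is tracial.

Conversely, let $M$ be a tracial standard module.

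*Step 1: adjoining $P$.* Form $\Gamma(\mathcal M)$ with respect to $T_1$. By Proposition 3.2.2(4), $T_2$ extends to $\Gamma(\mathcal M)$, and each $\alpha_m$ extends to a functor $\mathcal P\to\Gamma(\mathcal M)$. For $h\in\mathcal B$, the transformation $(\beta_m(h))_m$ remains natural on $\Gamma(\mathcal M)$, because the $s_a$ are natural. Hence the algebras $G_j=\operatorname{End}_{\Gamma(\mathcal M)}((0,j))$ form a Markov tower which is a standard $B$-module. It is tracial by Proposition 3.2.2(3) and (4).

The functor $\alpha_{(0,j)}$ sends $z_0=p$ to $(0,j)$, so $P_0\subset G_0\subset G_j$. By (R3), Proposition 3.2.2(2) and (2.4),

$$P_{-i}'\cap G_j\cong\operatorname{End}(\alpha_{(0,j)}L^i)\cong M_{i,j}.\tag{5.1}$$

As in the proof of Theorem B, these isomorphisms respect the inclusions, $\alpha$ and $\beta$.

*Step 2: enlarging the tower.* Let $(R_j)$ be a Jones tower of II₁ factors with $R_i'\cap R_j=B_{i,j}$, for example $R_j=(P^B_{-j})'$ on $L^2(P_0^B)$. Let $\mathfrak B,\mathfrak G,\mathfrak R$ be the linking algebras of the planar categories of the towers $(B_{0,j})$, $(G_j)$, $(R_j)$. The pivotal traces define semifinite traces on $\mathfrak G$ and $\mathfrak R$, which agree and are semifinite on $\mathfrak B$. Using the trace-preserving expectations $E_{\mathfrak B}$, form

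$$\mathfrak N=\mathfrak G*_{\mathfrak B}\mathfrak R,\qquad N_j=1_j\mathfrak N1_j.$$

For $x:j\to k$ in $\mathfrak G$ or $\mathfrak R$, and $h:k+1\to j+1$ in $\mathfrak B$, we have

$$\operatorname{Tr}(hT(x))=\operatorname{Tr}(c_j^*T(h)c_k\,x),\qquad c_j^*T(h)c_k\in\mathfrak B.$$

Hence $E_{\mathfrak B}T=TE_{\mathfrak B}$. So $T(\mathfrak G)$ and $T(\mathfrak R)$ are free over $T(\mathfrak B)$, and $T$ extends normally to $\mathfrak N$, still commuting with $E_{\mathfrak B}$.

For $h\in\mathcal B$ the transformation $1\lhd h$ is natural on $\mathfrak G$ and on $\mathfrak R$, hence on $\mathfrak N$. Likewise $\sum_j(-1)^j1_j$ is central. Thus $\mathfrak N$ is the linking algebra of a planar category with pivotal trace $\operatorname{Tr}E_{\mathfrak B}$. So $(N_j)$ is a tracial Markov tower, and $B_{i,j}\subset N_i'\cap N_j$.

*Step 3: relative commutants.* Decomposing into reduced words gives

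$$L^2\mathfrak N\ominus L^2\mathfrak G\cong L^2\mathfrak G\otimes_{\mathfrak B}K\otimes_{\mathfrak B}L^2\mathfrak G$$

for a $\mathfrak B$-bimodule $K$. Since $\mathfrak B$ is a direct sum of type I factors, the right side embeds in a multiple of the coarse bimodule $L^2\mathfrak G\otimes L^2\mathfrak G$. Normal unital representations of a diffuse algebra admit no nonzero Hilbert–Schmidt intertwiner. Therefore $D'\cap N_j\subset G_j$ for every diffuse unital von Neumann subalgebra $D\subset G_j$. The same holds for $R_j$.

Taking $D=R_i$ gives

$$N_i'\cap N_j\subset R_i'\cap R_j=B_{i,j},$$

so equality holds. In particular the $N_j$ are II₁ factors. By pull down and simplicity, $N_{j+1}=\operatorname{span}N_je^2_jN_j$. Thus $(N_j)$ is the Jones tower of $N_0\subset N_1$, and its standard invariant is $B$.

Taking $D=P_{-i}$ and using (5.1) gives

$$P_{-i}'\cap N_j=P_{-i}'\cap G_j\cong M_{i,j}.$$

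The two traces agree on $M_{0,0}$ and are preserved by the expectations, so they agree everywhere. ∎
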